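\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\HS}{{\mathbb R}^3_+}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\be}{{\mathbf e}_3}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CH}{{\mathcal H}}

\begin{document}
\title[Spreading of a compressible viscous fluid]{The spreading law for compressible viscous fluid flows in the half-space under gravity}
\author{Claude}
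\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time profile of every finite energy weak solution, with finite mass, of the isentropic Navier-Stokes equations in $\HS$ with gravity and the non-slip condition. The exponent $\gamma>3/2$ is arbitrary, and the data need no smallness, symmetry or regularity. The gas settles into a thin hydrostatic layer of radius comparable to $t^{\gamma/(8\gamma-4)}$. Its column mass approaches the Barenblatt solution of a porous medium equation with exponent $4-2/\gamma$. This is the compressible form of Huppert's law for viscous gravity currents. The proof combines an $L_1$ in time estimate for the defect of hydrostatic balance with a scale invariant rigidity estimate for nearly hydrostatic densities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma>3/2$, and put
$$\kappa=\frac{\gamma}{\gamma-1}\in(1,3),\qquad p=2+\frac2\kappa=4-\frac2\gamma\in\Bigl(\frac83,4\Bigr).$$
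In $\HS=\{x=(x',x_3)\mid x'\in\BR^2,\ x_3>0\}$ we study the system
\begin{equation}\label{ns}\left\{\begin{aligned}
\pd_t\rho+\dv(\rho\bu)&=0,\\
\pd_t(\rho\bu)+\dv(\rho\bu\otimes\bu)-\alpha\Delta\bu-\beta\nabla\dv\bu+\nabla\rho^\gamma&=-\kappa\rho\,\be,\\
\bu|_{\pd\HS}&=0
\end{aligned}\right.\end{equation}
for $t>0$, where $\alpha>0$, $\alpha+\beta>0$ and $\be=(0,0,1)$. A change of units brings any pressure $a\rho^\gamma$ and any gravitational constant to this form.

Let $V$ be the completion of $C_0^\infty(\HS)$ in the norm $\|\nabla\cdot\|_2$. The form $a(\bu,\bw)=\int(\alpha\nabla\bu:\nabla\bw+\beta\,\dv\bu\,\dv\bw)$ is coercive on $V$. We call $(\rho,\bu)$ a \emph{finite energy weak solution} if the following hold.
\begin{itemize}
\item $0\le\rho\in C([0,\infty),L_1(\HS))$, $\bu\in L_2((0,\infty),V)$, and $\rho^\gamma\in L_{r,\rm loc}(\overline{\HS}\times[0,\infty))$ for some $r>1$.
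\item The momentum equation holds in the sense of distributions.
\item With $\rho$ and $\bu$ extended by zero, the equation
\begin{equation}\label{ren}
\pd_tB(\rho)+\dv(B(\rho)\bu)=(B(\rho)-\rho B'(\rho))\,\dv\bu
\end{equation}
holds in $\BR^3\times(0,\infty)$ for $B(\rho)=\rho$, and for all $B\in C^1([0,\infty))$ whose derivative has compact support.
\item There is $E_0<\infty$ such that, for almost all $t$,
\begin{equation}\label{energy}
\int\Bigl(\frac12\rho|\bu|^2+\frac{\rho^\gamma}{\gamma-1}+\kappa\rho x_3\Bigr)dx+\int_0^ta(\bu,\bu)\,ds\le E_0.
\end{equation}
\end{itemize}
This is the class of Lions and Feireisl \cite{L,FNP}; see \cite[Chapter 7]{NS} for unbounded domains and \cite{FP00} for the integrability of the pressure up to the boundary. The mass $M=\int\rho\,dx$ is conserved, and we assume $M>0$.

The limit is described by the porous medium equation
\begin{equation}\label{pme}
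\pd_tm=c_*\Delta m^p\quad\text{in }\BR^2\times(0,\infty),\qquad c_*=\frac{\kappa^{p-1}}{\alpha(2\kappa+1)(2\kappa+2)}.
\end{equation}
Its Barenblatt solution of mass $M$ is
$$m_*(x',t)=t^{-1/p}\Bigl(C_M-\frac{p-1}{4c_*p^2}\frac{|x'|^2}{t^{1/p}}\Bigr)_+^{1/(p-1)},$$
with $C_M$ fixed by $\int m_*\,dx'=M$. For $m=m(x')\ge0$, the density which is in vertical equilibrium and has column mass $m$ is
$$\varrho[m](x)=\bigl((\kappa m(x'))^{1/\kappa}-x_3\bigr)_+^{\kappa-1}.$$
We can now state our main result.

\begin{thm}\label{thm:1}
Let $\gamma>3/2$, and let $(\rho,\bu)$ be any finite energy weak solution of \eqref{ns} with mass $M$. Then, for every bounded continuous function $\varphi$ on $\BR^2$,
\begin{equation}\label{main1}
\lim_{t\to\infty}\int_{\HS}\rho(x,t)\,\varphi\bigl(t^{-1/(2p)}x'\bigr)\,dx=\int_{\BR^2}m_*(y',1)\varphi(y')\,dy'.
\end{equation}
Moreover,
\begin{equation}\label{main2}
\lim_{T\to\infty}\frac1T\int_0^T\bigl\|\rho(\cdot,t)-\varrho[m_*(\cdot,t)]\bigr\|_{L_1(\HS)}\,dt=0.
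\end{equation}
\end{thm}

\begin{remark}
(1) The profile has radius of order $t^{\gamma/(8\gamma-4)}$ and height of order $t^{-(\gamma-1)/(4\gamma-2)}$. It depends on the solution only through $M$, and it does not depend on $\beta$. As $\gamma\to\infty$, equation \eqref{pme} becomes $\pd_th=(3\alpha)^{-1}\dv(h^3\nabla h)$ and the radius becomes $t^{1/8}$. This is the law which Huppert \cite{H} obtained for liquids by formal lubrication theory.

(2) We obtain no rate of convergence. While \eqref{main1} holds along all times, \eqref{main2} gives strong convergence only outside a set of times of density zero.
\end{remark}

Kuo and Shibata \cite{KS,KS2} proved local well-posedness of the non-slip problem without gravity, in the half-space and in general domains, by $L_1$ in time maximal regularity. The present paper concerns the complementary question of what a flow with large data does over such a wall as $t\to\infty$. The closest result for large data known to us is that of Feireisl and Petzeltov\'a \cite{FP99}, who proved convergence to a static state under potential forces. However, \eqref{ns} has no static state of finite positive mass, because a static density depends on $x_3$ only. The limit has to be found on expanding scales, where it is governed by friction at the wall.

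\subsection{Problem Reformulation}
The column mass $m=\int_0^\infty\rho\,dx_3$ and the flux $j=\int_0^\infty\rho\,(u_1,u_2)\,dx_3$ satisfy $\pd_tm+\dv j=0$ on $\BR^2$. We shall show that $j$ may be replaced by $-c_*\nabla m^p$ on large scales.

Let $(\rho^k,\bu^k)$ be finite energy weak solutions with mass $M$ and energies $E_0^k$, and let $T_k\to\infty$. Put $L_k=T_k^{1/(2p)}$, $H_k=L_k^{-2/\kappa}$ and
$$\rho_k(y,\tau)=L_k^2H_k\,\rho^k(L_ky',H_ky_3,T_k\tau),\qquad m_k=\int_0^\infty\rho_k\,dy_3.$$
This scaling preserves the mass and leaves $\varrho[m_*]$ invariant.

We use two theorems of Dahlberg and Kenig. A nonnegative distributional solution of \eqref{pme} in $L_{p,\rm loc}$ is continuous \cite{DK93}. A nonnegative continuous solution is determined by its initial trace, that is, by its vague limit as $t\to0$ \cite{DK84}. We write $m_\nu$ for the solution with initial trace $\nu$.

\begin{thm}\label{thm:2}
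Assume that $m_k(\cdot,0)$ converges narrowly to a measure $\nu$. Assume also that either $E_0^k\to0$, or $(\rho^k,\bu^k)$ does not depend on $k$. Then $m_k(\cdot,\tau)\to m_\nu(\cdot,\tau)$ narrowly for every $\tau>0$, and
$$\rho_k\to\varrho[m_\nu]\quad\text{in }L_1(\HS\times(\tau_1,\tau_2))\qquad(0<\tau_1<\tau_2<\infty).$$
\end{thm}

The first alternative justifies the lubrication approximation for data which need not be close to hydrostatic balance. The second will give Theorem \ref{thm:1}.

\subsection{$L_1$ theory for the hydrostatic defect}
Theorem \ref{thm:2} rests on two results. The first one removes the inertia and the large values of the density. Fix an upper bound $\bar E$ for $E_0$. For $F\in V'$, define $\CL F\in V$ by $a(\CL F,\cdot)=F$.

\begin{thm}\label{thm:evol}
There is $K=K(\gamma,M)\ge1$ with the following property. For a finite energy weak solution, put
$$b=\min(\rho,K),\qquad F=\nabla b^\gamma+\kappa b\,\be,\qquad\bU=-\CL F,$$
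$$\CR(t)=\|\nabla\bu\|_2^2+\|F\|_{V'}^2+\|\rho^\gamma-b^\gamma\|_1.$$
\par\noindent{\rm(1)} We have $\int_0^\infty\CR\,dt\le CE_0^{1/2}$.
\par\noindent{\rm(2)} Let $\xi(x',t)$ be a horizontal vector field with $\xi$, $\nabla\xi$ bounded and $\pd_t\xi\in L_2((0,\infty),L_\infty)$. Then there is a locally absolutely continuous function $J$ such that, for almost all $t$, $|J|\le C\|\xi\|_\infty$ and
$$\Bigl|J'+\int\rho\bu\cdot\xi\,dx-\int b\,\bU\cdot\xi\,dx\Bigr|\le C\CR\|\xi\|_{W^1_\infty}+C\CR^{1/2}\|\pd_t\xi\|_\infty.$$
\end{thm}

The second result does not involve time. Put $\vartheta=(\kappa+3)/(4\kappa+4)$.

\begin{thm}\label{thm:3}
Let $0\le b\le K$, $0<\int b\,dx\le M$ and $\int x_3b\,dx\le\bar E$. Define $F$ and $\bU$ as above, and let $f=\|F\|_{V'}$. Then the function $h$ defined by \eqref{defh} below satisfies $0<h\le C$ and $\int h^\kappa dx'\le C$. With
$$\mu=h^\kappa/\kappa,\qquad D=\int_{\BR^2}h^{3\kappa+2}dx'=\kappa^{p+1}\|\mu\|_{p+1}^{p+1},$$
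it has the following properties.
\par\noindent{\rm(1)} $\|b^\gamma-(h-x_3)_+^\kappa\|_2\le C(f+f^{1/2}D^{1/8})$.
\par\noindent{\rm(2)} If $0\le\omega\in C_0^\infty(\BR^2)$, $\int\omega=1$ and $\delta>0$, then
$$\Bigl\|\omega*\int_0^\infty b\,dx_3-\mu\Bigr\|_{p+1}^{p+1}\le\delta D+C_{\delta,\omega}f^2.$$
\par\noindent{\rm(3)} For every horizontal vector field $\xi\in W^1_\infty(\BR^2)$,
\begin{multline*}
\Bigl|\int b\,\bU\cdot\xi\,dx-c_*\int\mu^p\,\dv\xi\,dx'\Bigr|\\
\le Cf^2\|\xi\|_{W^1_\infty}+C(f+f^{1/2}D^{1/8})\bigl(f\|\xi\|_\infty+D^\vartheta\|\nabla\xi\|_\infty\bigr).
\end{multline*}
\end{thm}

Let us explain why quantitative estimates are needed. During $(T,2T)$ the limiting profile dissipates an energy comparable to its height, which is a negative power of $T$. For a general solution, \eqref{energy} bounds the dissipation only by $o(1)$. Hence it gives no uniform bound for the rescaled velocity. Instead, we show that the errors in the $H^{-1}$ energy identity for \eqref{pme} are at most $\delta D+C_\delta\CR$. Up to a constant factor, $D$ is the dissipation in that identity, and $\CR$ is integrable in time.

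\subsection{Short History}
Matsumura and Nishida \cite{MN} constructed global solutions near an equilibrium in the half-space, and Kagei and Kobayashi \cite{KK} studied their asymptotics near a constant state. Danchin and Tolksdorf \cite{DT} treated critical spaces in bounded domains. For vacuum at infinity in the whole space, Li and Xin \cite{LX} proved decay estimates when the energy is small.

Barenblatt asymptotics are known for the Euler equations with a friction term in the equation, see Huang, Pan and Wang \cite{HPW}. Starting from the compressible Navier-Stokes equations, Masmoudi \cite{Ma} derived the porous medium equation in perforated domains, and Ciuperca, Feireisl, Jai and Petrov \cite{CFJP} derived the stationary Reynolds equation. In those two works the thin geometry is prescribed, whereas here the flow creates it. For lubrication limits of incompressible films with surface tension, see \cite{GO,GP}.

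Three of our tools are classical. Testing with a right inverse of the divergence, applied to a renormalized density, comes from \cite{L,FP00}. The rescaling argument is that of Friedman and Kamin \cite{FK}. The monotonicity of \eqref{pme} in $H^{-1}$ goes back to Brezis \cite{B}.

\subsection{Notation}
We write $\|\cdot\|_r$ for the $L_r$ norm on $\HS$ or on $\BR^2$, and $\nabla'=(\pd_1,\pd_2)$. The same symbol is used for spaces of scalar and of vector functions. A point $x'\in\BR^2$ is identified with $(x',0)$. A horizontal vector field is independent of $x_3$ and has zero third component. Narrow convergence means convergence against bounded continuous functions.

Unless stated otherwise, constants depend only on $\alpha,\beta,\gamma,M,K,\bar E$ and on fixed cut-off functions. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. The Hardy-Littlewood maximal operator on $\BR^2$ is denoted by $\CM$.

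\section{Hydrostatic Analysis}

This section contains the proof of Theorem \ref{thm:3}. Put $Q=b^\gamma$, and $Q_k(z)=(k-z)_+^\kappa$ for $k\ge0$. We write $F=\dv g$ with $\|g\|_2=f$. Then, for every scalar $\varphi\in V$,
\begin{align}
\Bigl|\int Q\,\pd_i\varphi\Bigr|&\le\int|g||\nabla\varphi|\qquad(i=1,2),\label{hor}\\
\Bigl|\int(Q\,\pd_3\varphi-\kappa b\varphi)\Bigr|&\le\int|g||\nabla\varphi|.\label{ver}
\end{align}
These inequalities are invariant under
\begin{equation}\label{scal}
(b,Q,g)(y)\mapsto(s^{1-\kappa}b,\,s^{-\kappa}Q,\,s^{-\kappa}g)(x'+sy).
\end{equation}

We first define the height of the layer. Let
$$\Gamma(y)=\frac{y_3^2}{(1+|y|^2)^2},\qquad\Gamma_0(z)=\int_{\BR^2}\Gamma(y',z)\,dy'=\frac{\pi z^2}{1+z^2},$$
and $a_0=\int_0^1(1-z)^{\kappa-1}\Gamma_0\,dz$. Put
$$A(x',s)=s^{-\kappa-2}\int b(y)\,\Gamma\Bigl(\frac{y-x'}s\Bigr)dy=s^{-\kappa}\int\frac{b(y)\,y_3^2}{(s^2+|y-x'|^2)^2}\,dy.$$
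Since $A>0$ and $s\pd_sA\le-\kappa A$, the equation
\begin{equation}\label{defh}
A(x',h(x'))=a_0
\end{equation}
defines a smooth positive function $h$. From $|\nabla'A|\lesssim A/s$ we get $|\nabla h|\lesssim1$. If $|y'-x'|\le rs$, then $A(y',s)$ and $A(x',s)$ are comparable, with constants depending only on $r$. Hence, for every $r>0$,
\begin{equation}\label{slow}
C_r^{-1}h(x')\le h(y')\le C_rh(x')\quad\text{if }|y'-x'|\le rh(x'),
\end{equation}
where $C_r$ depends only on $r$ and $\gamma$.

Clearly $a_0h^{\kappa+2}\le M$. Since $\int_{\BR^2}y_3^2|y-x'|^{-4}dx'=\pi$, we also have $a_0\int h^\kappa dx'\le\pi M$. By H\"older's inequality,
\begin{equation}\label{interp}
D\lesssim1,\qquad\int h^r\,dx'\lesssim D^{(r-\kappa)/(2\kappa+2)}\quad(\kappa\le r\le3\kappa+2).
\end{equation}

Our first lemma expresses the stability of the hydrostatic equation in one variable.

\begin{lem}\label{lem:ode}
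Let $\Psi\ge0$ be absolutely continuous on $[0,\ell]$, and assume $|\kappa^{-1}\Psi^{1/\kappa}\Psi'+\Psi|\le e$. Then, with $k=\Psi(0)^{1/\kappa}$,
$$\|\Psi-Q_k\|_{L_2(0,\ell)}\le C_\gamma\|e\|_{L_2(0,\ell)}.$$
\end{lem}

\begin{proof}
We may assume $\|e\|_2>0$. Define $s_0$ by $s_0^{\kappa+1/2}=C_1\|e\|_2$, and let $z_0=\min(\ell,(k-s_0)_+)$. Where $\Psi>0$ we have $|(\Psi^{1/\kappa})'+1|\le e/\Psi$. Therefore, as long as $z<z_0$ and $|\Psi^{1/\kappa}-(k-z)|\le(k-z)/2$,
$$|\Psi^{1/\kappa}(z)-(k-z)|\le2^\kappa\int_0^z\frac{e(t)\,dt}{(k-t)^\kappa}\le C\|e\|_2(k-z)^{1/2-\kappa}\le\frac{k-z}4,$$
provided $C_1$ is large. By continuity, this holds on all of $[0,z_0)$. It gives $|\Psi-Q_k|(z)\lesssim\int_0^ze(t)(k-t)^{-1}dt$, and Hardy's inequality yields the assertion on $(0,z_0)$.

If $z_0<\ell$, then $\Psi(z_0)\lesssim s_0^\kappa$ and $\int_{z_0}^\ell Q_k^2\le s_0^{2\kappa+1}$. Multiplying the hypothesis by $\Psi$ and integrating, we obtain
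$$\int_{z_0}^\ell\Psi^2\le\int_{z_0}^\ell e\Psi+\Psi(z_0)^{2+1/\kappa}.$$
Thus $\int_{z_0}^\ell\Psi^2\lesssim\|e\|_2^2$, and the lemma follows.
\end{proof}

The next lemma says that a small amount of gas cannot stay above the wall without producing a comparable defect.

\begin{lem}\label{lem:cloud}
Let $O'\Subset O\Subset\HS$ be open boxes, and put $X(O)=\|Q\|_{L_2(O)}+\|b\|_{L_1(O)}$. There is $\sigma=\sigma(\gamma)>0$ such that
$$X(O')\le C\bigl(\|g\|_{L_2(O)}+\|Q\|_{L_{6/5}(O)}\bigr)\le C\bigl(\|g\|_{L_2(O)}+\|b\|_{L_1(O)}^\sigma X(O)\bigr),$$
where $C$ depends only on $O$, $O'$ and $\gamma$.
\end{lem}

\begin{proof}
Let $Y=\|g\|_{L_2(O)}+\|Q\|_{L_{6/5}(O)}$, and take $0\le\zeta\in C_0^\infty(O)$ with $\zeta=1$ on $O'$. By \eqref{ver}, $\|\zeta b\|_1\lesssim Y$. The distribution
$$F_1=\nabla(\zeta Q)+\kappa\zeta b\,\be=\dv(\zeta g)-g\nabla\zeta+Q\nabla\zeta$$
satisfies $\|F_1\|_{H^{-1}(\BR^3)}\lesssim Y$. Taking the curl eliminates $\zeta Q$, so that
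$$\int_{\BR^3}\frac{|\eta'|^2}{(1+|\eta|^2)^2}\,|\widehat{\zeta b}(\eta)|^2\,d\eta\lesssim Y^2.$$
With $r=|x|$, the convolution kernel of this multiplier is
$$-(\pd_1^2+\pd_2^2)\frac{e^{-r}}{8\pi}=\frac{e^{-r}}{8\pi}\Bigl(\frac2r-\frac{|x'|^2}{r^3}-\frac{|x'|^2}{r^2}\Bigr)\ge\frac{e^{-r}}{8\pi r}-\frac1{8\pi}.$$
Now $e^{-r}/(4\pi r)$ is the kernel of $(1-\Delta)^{-1}$, and $\zeta b\ge0$. Hence $\|\zeta b\|_{H^{-1}}^2\lesssim Y^2+\|\zeta b\|_1^2\lesssim Y^2$. It follows that
$$\|\zeta Q\|_2^2=\|\zeta Q\|_{H^{-1}}^2+\|\nabla(\zeta Q)\|_{H^{-1}}^2\lesssim Y^2,$$
which proves the first inequality. Since $1<6\gamma/5<2\gamma$, H\"older's inequality on $O$ gives $\|Q\|_{6/5}\le\|b\|_1^{\gamma\theta}\|Q\|_2^{1-\theta}$ for some $\theta\in(0,1)$. The second inequality follows with $\sigma=(\gamma-1)\theta$.
\end{proof}

Let $R\ge4$ be a constant to be chosen in terms of $\gamma$. We measure the local defect by
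$$\ve(x')^2=h(x')^{-2\kappa-3}\int_{|y'-x'|<3Rh(x')}(\CM G)^2\,dy',\qquad G(y')=\|g(y',\cdot)\|_{L_2(0,\infty)}.$$
Fubini's theorem, \eqref{slow} and the maximal inequality give
\begin{equation}\label{epsum}
\int h^{2\kappa+1}\ve^2\,dx'\lesssim\|\CM G\|_2^2\lesssim f^2.
\end{equation}
To \emph{normalize at} $x'$ means to apply \eqref{scal} with $s=h(x')$. Afterwards $h(0)=1$, and the new value of $\ve(0)$ is the old value of $\ve(x')$. Let $Z_r=(-r,r)^2\times(0,r)$.

\begin{lem}\label{lem:local}
Assume $h(0)=1$, and let $\ve=\ve(0)$. Then, with constants depending only on $\gamma$ and $R$,
\begin{gather}
|\nabla h(x')|\lesssim\ve\quad(|x'|\le1),\label{loc1}\\
\|Q-Q_1\|_{L_2(Z_{2R})}\lesssim\ve+\ve^{1/2},\label{loc2}\\
X(Z_R\cap\{x_3>2\})\lesssim\ve.\label{loc3}
\end{gather}
\end{lem}

\begin{proof}
Write $Z=Z_{2R}$. The $L_2$ norm of $g$ on $(-2R,2R)^2\times(0,\infty)$ is at most $\ve$, and
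\begin{equation}\label{tail}
\int\frac{|g|\,dy}{(1+|y|)^3}\lesssim\int\frac{G\,dy'}{(1+|y'|)^{5/2}}\lesssim\inf_{|y'|<1}\CM G\lesssim\ve.
\end{equation}

\emph{Step 1: the slope.} Let $|x'|\le1$, $s=h(x')\simeq1$ and $\varphi=\Gamma((\cdot-x')/s)$. All first derivatives of $\varphi$ belong to $V$. For $i=1,2$, we use \eqref{ver} with $\pd_i\varphi$ and then \eqref{hor} with $\pd_3\varphi$. By \eqref{tail},
$$\kappa\int b\,\pd_i\varphi=\int Q\,\pd_i\pd_3\varphi+O(\ve)=O(\ve).$$
Thus $|\nabla'A(x',s)|\lesssim\ve$, which gives \eqref{loc1}. In particular $\ve>0$ and $f>0$. Indeed, otherwise $g=0$, and $h$ would be a positive constant although $h^\kappa$ is integrable.

\emph{Step 2: reduction to small $\ve$.} We use Ne\v cas' inequality: on a box, the $L_2$ distance of a function from its mean is bounded by the $H^{-1}$ norm of its gradient (cf. \cite[Chapter III]{G}). Since $\int b\Gamma=a_0$, we have $b\lesssim1$ on a subset of $Z$ of measure $1/2$. Hence, with norms taken on $Z$,
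$$\|Q\|_2\lesssim1+\ve+\|b\|_2\lesssim1+\ve+\|Q\|_2^{1/\gamma}.$$
Thus $\|Q\|_{L_2(Z)}+\|b\|_{L_2(Z)}\lesssim1+\ve$. This proves \eqref{loc2} and \eqref{loc3} unless $\ve$ is small, which we assume from now on.

\emph{Step 3: horizontal oscillations.} Divide $Z$ into cubes $I$ of side $\eta\simeq\ve^{1/2}$. Let $Q^I=\int Q\varphi_I$, where the $\varphi_I\in C_0^\infty(I)$ are translates of one rescaled bump function with integral one. Ne\v cas' inequality gives
$$\|Q-Q^I\|_{L_2(I)}\lesssim\|g\|_{L_2(I)}+\eta\|b\|_{L_2(I)}.$$
If $I$ and $I'$ are adjacent in a direction $i\in\{1,2\}$, then $\varphi_I-\varphi_{I'}=\pd_i\varphi$, where $\varphi$ is supported in $\overline{I\cup I'}$ and $\|\nabla\varphi\|_2\lesssim\eta^{-3/2}$. By \eqref{hor},
$$\eta^{3/2}|Q^I-Q^{I'}|\lesssim\|g\|_{L_2(I\cup I')}.$$
We apply the discrete Poincar\'e inequality in each horizontal layer of cubes. It shows that $Q$ is within $C(\ve+\eta+\ve/\eta)$, in $L_2(Z)$, of a function of $x_3$ alone. Fix a radial function $0\le\chi\in C_0^\infty(\{|x'|<1\})$ with integral one, and put $q(z)=\int Q(x',z)\chi\,dx'$. We conclude that
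$$\|Q-q\|_{L_2(Z)}\lesssim\ve^{1/2}.$$

\emph{Step 4: the vertical profile.} Let $b_\chi(z)=\int b(x',z)\chi\,dx'$. We use \eqref{ver} with $\chi(x')\theta(x_3)$, where $\theta\in C_0^\infty(0,2R)$. It shows that $q$ is within $C\ve$, in $L_2(0,2R)$, of a primitive of $-\kappa b_\chi$. Let $\Psi$ be the positive part of this primitive. Since $Q\ge0$, we have $\|Q-\Psi\|_{L_2(Z)}\lesssim\ve^{1/2}$. Also,
$$|\Psi^{1/\kappa}b-\Psi|=\Psi^{1-1/\gamma}|Q^{1/\gamma}-\Psi^{1/\gamma}|\le|Q-\Psi|.$$
Thus Lemma \ref{lem:ode} applies with $e=\int|Q-\Psi|\chi\,dx'$. For some $k\ge0$ we obtain
\begin{equation}\label{Qk}
\|Q-Q_k\|_{L_2(Z)}\lesssim\ve^{1/2}.
\end{equation}

\emph{Step 5: the value of $k$.} We have $\pd_3\Gamma-\Gamma_0'(y_3)\chi(y')=\pd_1\Xi_1+\pd_2\Xi_2$, where
$$\Xi(y)=\frac{y'}{2\pi|y'|^2}\int_{|x'|<|y'|}(\pd_3\Gamma-\Gamma_0'\chi)(x',y_3)\,dx'.$$
This field is smooth and vanishes for $y_3=0$. For $|y'|\ge1$ it equals
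$$-\frac{y'\,y_3(1+|y'|^2)}{|y'|^2(1+|y|^2)^2},$$
and $|\nabla\Xi|\lesssim(1+|y|)^{-3}$ everywhere. By \eqref{ver}, \eqref{hor} and \eqref{tail},
\begin{equation}\label{level}
\kappa a_0=\int Q\,\pd_3\Gamma+O(\ve)=\int_0^\infty q\,\Gamma_0'\,dz+O(\ve).
\end{equation}
Since $\Gamma_0'\ge0$, the function $\Phi(k)=\int_0^{2R}Q_k\Gamma_0'\,dz$ is convex. Moreover $\Phi(0)=0$ and $\Phi(1)=\kappa a_0$. By \eqref{Qk} and \eqref{level}, $\Phi(k)\le\Phi(1)+C\ve^{1/2}$, and so $k\le1+C\ve^{1/2}\le2$.

For the opposite bound, let $\zeta(z)$ be smooth and nondecreasing, with $\zeta=0$ for $z\le2$ and $\zeta=1$ for $z\ge3$. We use \eqref{ver} with the nonnegative function $\chi\,(\pi-\Gamma_0)\zeta$ and discard the term containing $b$. This gives
$$\int_3^\infty q\,\Gamma_0'\,dz\lesssim\int_2^3q\,dz+\ve\lesssim\ve^{1/2}.$$
Now \eqref{level} yields $\Phi(k)\ge\Phi(1)-C\ve^{1/2}$. Thus $|k-1|\lesssim\ve^{1/2}$, and \eqref{loc2} follows.

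\emph{Step 6: the region above the layer.} Choose $n$ with $(1+\sigma)^{n-1}\ge2$, and boxes
$$Z\cap\{x_3>1\}=O_0\Supset O_1\Supset\dots\Supset O_n=Z_R\cap\{x_3>2\}.$$
Since $Q_1=0$ on $O_0$, Lemma \ref{lem:cloud} and \eqref{loc2} give $X(O_1)\lesssim\ve^{1/2}$. The same lemma gives $X(O_{i+1})\lesssim\ve+X(O_i)^{1+\sigma}$. Iterating, we obtain \eqref{loc3}.
\end{proof}

We now add up the local estimates. Decompose $\HS$ into the Whitney cubes $W=S\times(s,2s)$, where $S$ is a dyadic square with side $s=s_W$ and center $x_W'$. Put
$$X_W=\|Q\|_{L_2(W)}+s_W^{-1/2}\|b\|_{L_1(W)},\qquad\bar Q=(h-x_3)_+^\kappa.$$
Given $\Lambda\ge4$, we call $W$ \emph{high} if $s_W\ge\Lambda h(x_W')$. By \eqref{slow}, there is $\Lambda_1=\Lambda_1(\Lambda,\gamma)\ge1$ such that the set
$$\Omega_+=\{x_3>\Lambda_1h(x')\}$$
meets only high cubes. Let $\Omega_-=\HS\setminus\Omega_+$.

\begin{lem}\label{lem:global}
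For a suitable $\Lambda=\Lambda(\gamma)$, we have $\|b\|_{L_1(W)}\lesssim s_W^{\kappa+2}$ for all high cubes $W$, and
\begin{gather}
\|h^{\kappa+1/2}\nabla h\|_2^2+\|Q\|_{L_2(\Omega_+)}^2+\sum_{W\ \rm high}X_W^2\lesssim f^2,\label{glob1}\\
\int_{\Omega_-}h^i|Q-\bar Q|^2\,dx\lesssim f^2+f\Bigl(\int h^{2\kappa+1+2i}dx'\Bigr)^{1/2}\quad(i=0,2).\label{glob2}
\end{gather}
\end{lem}

\begin{proof}
The bound for $\nabla h$ follows from \eqref{loc1} and \eqref{epsum}.

Let $W^*$ be the cube concentric with $W$ and of side $3s_W/2$. We write $W'\sim W$ if the Whitney cube $W'$ meets $W^*$. If $W$ is high, then
$$s_W^{-\kappa-2}\|b\|_{L_1(W^*)}\lesssim A(x_W',s_W)\le a_0\Lambda^{-\kappa}.$$
Thus Lemma \ref{lem:cloud} and \eqref{scal} give
$$X_W^2\le C_\gamma\|g\|_{L_2(W^*)}^2+C_\gamma\Lambda^{-2\kappa\sigma}\sum_{W'\sim W}X_{W'}^2.$$
The sum of all $X_W^2$ is finite, since $b\in L_1\cap L_\infty$. We sum over the high cubes, and fix $\Lambda$ so large that the high cubes on the right are absorbed.

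It remains to estimate the cubes $W'$ which are not high and satisfy $W'\sim W$ for some high $W$. For such a pair, \eqref{slow} gives $h(x_W')\simeq h(x_{W'}')\simeq s_W$. Also $s_{W'}\ge s_W/2\ge2h(x_W')$. If $R$ is large in terms of $\Lambda$, then $W'$ lies in $Z_R\cap\{x_3>2\}$ after normalizing at $x_W'$. By \eqref{loc3},
$$X_{W'}^2\lesssim\int_{|y'-x_W'|<3Rh(x_W')}(\CM G)^2\,dy'.$$
A point $y'$ of this disc satisfies $s_W\simeq h(y')$ and $|y'-x_W'|\lesssim s_W$. Hence the discs have bounded overlap, and \eqref{glob1} follows.

Finally, let $x\in\Omega_-$. If $c$ is small and $R$ is large, then every $y'$ with $|y'-x'|<ch(x')$ satisfies $h(y')\simeq h(x')$, $|x'-y'|<h(y')$ and $x_3<Rh(y')$. By \eqref{loc1} and \eqref{loc2},
$$\int_{|x'-y'|<h(y'),\ x_3<Rh(y')}|Q-\bar Q|^2\,dx\lesssim h(y')^{2\kappa+3}\bigl(\ve(y')^2+\ve(y')\bigr).$$
We multiply by $h(y')^{i-2}$ and integrate in $y'$. This bounds the left side of \eqref{glob2} by $C\int h^{2\kappa+1+i}(\ve^2+\ve)\,dy'$. We conclude by \eqref{epsum}, the bound $h\lesssim1$ and the Cauchy-Schwarz inequality.
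\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:3}]
Put $n=\|h^{\kappa+1/2}\|_2$ and $f_1=f+(fn)^{1/2}$. By \eqref{interp}, $n\lesssim D^{1/4}$. Lemma \ref{lem:global} gives $\|Q-\bar Q\|_2\lesssim f_1$, which proves (1).

\emph{Proof of} (2). Let $\bar b=\bar Q^{1/\gamma}$, so that $\int_0^\infty\bar b\,dx_3=\mu$. We write
$$\omega*\int_0^\infty b\,dx_3-\mu=(\omega*\mu-\mu)+\omega*\int_0^{\Lambda_1h}(b-\bar b)\,dx_3+\sum_{s\in2^{\mathbb Z}}\omega*m_s,$$
where $m_s=\int_s^{2s}b\,1_{\Omega_+}dx_3$.

For the first term, let $Y=h^{\kappa+3/2}$. Since $Y\lesssim1$ and $\kappa(p+1)=3\kappa+2\ge2\kappa+3$, we have $|\mu(x')-\mu(y')|^{p+1}\lesssim|Y(x')-Y(y')|^2$. Hence
$$\|\omega*\mu-\mu\|_{p+1}^{p+1}\lesssim\|\nabla Y\|_2^2\lesssim f^2.$$

For the second term, let $r=|b-\bar b|\lesssim1$. By H\"older's inequality, it suffices to estimate $\int_{\Omega_-}h^pr^{p+1}dx$. The set where $r\le\delta h^{\kappa-1}$ contributes at most $C\delta^{p+1}D$. On its complement $h\le C_\delta r^{\gamma-1}$, and so
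$$h^pr^{p+1}\le C_\delta h^2r^{(p-2)(\gamma-1)+p+1}=C_\delta h^2r^{2\gamma+1}\le C_\delta h^2|Q-\bar Q|^2.$$
Since $2\kappa+5\ge3\kappa+2$, estimate \eqref{glob2} bounds this contribution by $C_\delta(f^2+fD^{1/2})\le\delta D+C_\delta f^2$.

For the last term we use Lemma \ref{lem:global}. If $s\le1$, each value of $\omega*m_s$ involves $O(s^{-2})$ high cubes. Therefore
$$\|\omega*m_s\|_\infty\lesssim s^\kappa,\qquad\|\omega*m_s\|_2^2\lesssim s^{-2}\sum_{W\ {\rm high},\ s_W=s}\|b\|_{L_1(W)}^2\lesssim s^{-1}f^2.$$
If $s>1$, each value involves $O(1)$ cubes, and $\|m_s\|_1\le\bar E/s$. Therefore
$$\|\omega*m_s\|_\infty\lesssim s^{-1},\qquad\|\omega*m_s\|_2^2\lesssim sf^2.$$
In both cases $\|\omega*m_s\|_{p+1}^{p+1}\lesssim\min(s^{\kappa+1},s^{2-p})f^2$. Since $p>2$, the norms can be summed over $s$. This proves (2).

\emph{Proof of} (3). Put $\Theta=f\|\xi\|_\infty+D^\vartheta\|\nabla\xi\|_\infty$, and note that $\|\nabla\bU\|_2\lesssim f$. Take a constant $z_0\ge1+\Lambda_1\sup h$. Let $\zeta(x_3)$ be a cut-off function equal to $1$ on $[0,z_0]$ and to $0$ on $[2z_0,\infty)$. Poincar\'e's inequality bounds the $L_2$ norm of $\bU$ on $\{x_3<2z_0\}$ by $Cf$.

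Using \eqref{ver} with $(1-\zeta)|\bU|$, together with \eqref{glob1}, we get $\int b(1-\zeta)|\bU|\lesssim f^2$. Using \eqref{ver} with $\zeta\,\bU\cdot\xi$, we then get
\begin{equation}\label{flux1}
\kappa\int b\,\bU\cdot\xi=\int\bar Q\,\pd_3\bU\cdot\xi+O\bigl(f^2\|\xi\|_{W^1_\infty}+f_1\Theta\bigr).
\end{equation}

Let $\eta=\min(1,(f/n)^{1/2})$, so that $\eta n\le f_1$ and $f/\eta\le f_1$. Let $\zeta_1$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$v(x)=\zeta_1\Bigl(\frac{\eta^2x_3}{h(x')}\Bigr)\int_0^{x_3}\bar Q(x',z)\,dz.$$
This function vanishes for $x_3=0$ and for $x_3\ge2h/\eta^2$. It satisfies
$$|v|\lesssim h^{\kappa+1},\qquad|\nabla'v|\lesssim h^\kappa|\nabla h|,\qquad|\pd_3v-\bar Q|\lesssim\eta^2h^\kappa.$$
By \eqref{interp}, $\|h^{\kappa+3/2}\|_2\lesssim D^\vartheta$. Together with \eqref{glob1}, this gives
$$\|\pd_3v-\bar Q\|_2\lesssim\eta n,\qquad\|\nabla'(v\xi)\|_2\lesssim\Theta/\eta,\qquad\|\nabla'(v\xi)\|_{L_2(\Omega_-)}\lesssim\Theta.$$
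Since $\dv(v\xi)$ contains only horizontal derivatives, we obtain
\begin{equation}\label{flux2}
a(\bU,v\xi)=\alpha\int\bar Q\,\pd_3\bU\cdot\xi+O(f_1\Theta).
\end{equation}
On the other hand, $a(\bU,v\xi)=\int Q\,\dv(v\xi)$ by the definition of $\bU$. Replacing $Q$ by $\bar Q$ costs $O(f_1\Theta)$ on $\Omega_-$ and $O(f\Theta/\eta)$ on $\Omega_+$. Thus
\begin{equation}\label{flux3}
a(\bU,v\xi)=-\int v\,\nabla'\bar Q\cdot\xi+O(f_1\Theta).
\end{equation}
We have $\nabla'\bar Q=-\pd_3\bar Q\,\nabla h$, and $\pd_3v=\bar Q$ for $x_3<h$. Hence
$$-\int_0^\infty v\,\nabla'\bar Q\,dx_3=-\nabla h\int_0^h\bar Q^2\,dx_3=-\frac{\nabla h^{2\kappa+2}}{(2\kappa+1)(2\kappa+2)}=-\alpha\kappa c_*\nabla\mu^p.$$
Now (3) follows from \eqref{flux1}, \eqref{flux2} and \eqref{flux3}.
\end{proof}

\section{$L_1$ estimate in time}

We turn to Theorem \ref{thm:evol}. We use the classical estimates for the Stokes and Lam\'e systems in the half-space (cf. \cite[Section IV.3]{G} and \cite{ADN}). For $F\in V'$ and $q\in L_2$, the problem
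\begin{equation}\label{stokes}
-\Delta\bv+\nabla\pi=F,\qquad\dv\bv=q
\end{equation}
has a unique solution $(\bv,\pi)\in V\times L_2$. For $1<r<\infty$, the estimates
\begin{equation}\label{ell}\begin{aligned}
\|\nabla\bv\|_r+\|\pi\|_r&\le C_r(\|g\|_r+\|q\|_r)\qquad\text{if }F=\dv g,\\
\|\nabla^2\bv\|_r+\|\nabla\pi\|_r&\le C_r(\|F\|_r+\|\nabla q\|_r),\\
\|\nabla^2\CL F\|_r&\le C_r\|F\|_r
\end{aligned}\end{equation}
hold whenever their right sides are finite.

Let $(\CS F,\Pi F)$ be the solution of \eqref{stokes} with $q=0$. Let $\CT F$ be the velocity which corresponds to the data $F$ and $q=-\Pi F$. Then $\Pi\nabla q=q$ for $q\in L_2$. Since $\CT F-\CS F$ is orthogonal in $V$ to the solenoidal fields,
$$\langle F_1,\CT F_2\rangle=\int\nabla\CS F_1:\nabla\CS F_2+\int\Pi F_1\,\Pi F_2.$$
Thus $\CT$ is symmetric, and $\langle F,\CT F\rangle\simeq\|F\|_{V'}^2$. By \eqref{ell} and Sobolev's inequality,
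\begin{equation}\label{sup}
\|\CT\psi\|_{W^1_\infty}+\|\CL\psi\|_{W^1_\infty}+\|\Pi\psi\|_\infty\lesssim\|\psi\|_{6/5}+\|\psi\|_4.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:evol}]
By \eqref{energy}, $\|\rho\|_r\lesssim1$ for $1\le r\le\gamma$. Since $V\subset L_6$ and $\gamma>3/2$, there is $r_0\in(1,2]$ such that
\begin{equation}\label{inertia}\begin{gathered}
\|\rho\bu\|_1\lesssim E_0^{1/2},\qquad\|\rho\bu\|_1+\|\rho\bu\|_{6/5}\lesssim\|\nabla\bu\|_2,\\
\|\rho|\bu|^2\|_{r_0}\lesssim\|\nabla\bu\|_2^2.
\end{gathered}\end{equation}

Suppose that $\bw$ is bounded in time with values in $V\cap L_\infty$. Suppose also that $\nabla\bw$ is bounded in $L_r$ for each $r\in[2,\infty)$, that $\dv\bw$ is bounded, and that $\pd_t\bw\in L_2((0,\infty),L_6)$. Then
\begin{multline}\label{test}
\frac d{dt}\int\rho\bu\cdot\bw+a(\bu,\bw)-\int\rho^\gamma\,\dv\bw+\kappa\int\rho w_3\\
=\int\rho\bu\cdot\pd_t\bw+\int\rho\bu\otimes\bu:\nabla\bw
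\end{multline}
in the sense of distributions in $t$. Indeed, when $\bw$ has bounded support in $x$, this follows by approximation, using $\rho^\gamma\in L_{r,\rm loc}$. A cut-off at spatial infinity is then removed by dominated convergence.

Put $Q=b^\gamma$. Approximating the truncation in \eqref{ren} by $C^1$ functions, we have
\begin{equation}\label{trunc}
\pd_tb+\dv(b\bu)=r_1\,\dv\bu,\qquad\pd_tQ+\dv(Q\bu)=r_2\,\dv\bu
\end{equation}
in $\BR^3\times(0,\infty)$, with $|r_1|\le b$ and $|r_2|\le\gamma Q$.

\emph{Proof of} (1). We take $\bw=\CT F$, so that $-\dv\bw=Q+\kappa\Pi(b\be)$. By \eqref{ell} and \eqref{sup}, $\bw$ has the required spatial regularity. Moreover,
$$\|\Pi(b\be)\|_\infty\le C_0K^{3/4},\qquad\|\bw\|_\infty\le C_0K^{\gamma-1/4},$$
where $C_0$ depends only on $M$ and $\gamma$. We have $Q=K^\gamma$ wherever $\rho>b$, and $\rho-b\le K^{1-\gamma}(\rho^\gamma-Q)$. Hence
\begin{equation}\label{coer}
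-\int\rho^\gamma\,\dv\bw+\kappa\int\rho w_3\ge\langle F,\CT F\rangle+(K^\gamma-2\kappa C_0K^{3/4})\|\rho^\gamma-Q\|_1.
\end{equation}
We fix $K\ge1$ so that $K^\gamma-2\kappa C_0K^{3/4}\ge1$.

We estimate $\pd_t\bw$ by duality. Let $\psi\in C_0^\infty(\HS)$ and $\bv=\CT\psi$. Then
$$\|\bv\|_6+\|\nabla\bv\|_2+\|\nabla^2\bv\|_{6/5}\lesssim\|\psi\|_{6/5}.$$
By symmetry, $\int\bw\cdot\psi=\int(\kappa bv_3-Q\,\dv\bv)$. Thus \eqref{trunc} gives
$$\frac d{dt}\int\bw\cdot\psi=\int\bigl(\kappa b\bu\cdot\nabla v_3-Q\bu\cdot\nabla\dv\bv+(\kappa r_1v_3-r_2\,\dv\bv)\,\dv\bu\bigr).$$
Since $b$ and $Q$ are bounded in $L_1\cap L_\infty$, the right side is $O(\|\nabla\bu\|_2\|\psi\|_{6/5})$. Therefore $\|\pd_t\bw\|_6\lesssim\|\nabla\bu\|_2$.

So \eqref{test} applies. By \eqref{inertia}, its right side is $O(\|\nabla\bu\|_2^2)$. Also $|a(\bu,\bw)|\lesssim\|\nabla\bu\|_2\|F\|_{V'}$. With \eqref{coer} and Young's inequality, we obtain
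$$\frac d{dt}\int\rho\bu\cdot\bw+c\|F\|_{V'}^2+\|\rho^\gamma-Q\|_1\le C\|\nabla\bu\|_2^2.$$
Since $|\int\rho\bu\cdot\bw|\lesssim E_0^{1/2}$, assertion (1) follows by integration in time.

\emph{Proof of} (2). We take $\bw=\CL(b\xi)$ and $J=\int\rho\bu\cdot\bw$. By \eqref{sup}, $\|\bw\|_{W^1_\infty}+\|\nabla\bw\|_2\lesssim\|\xi\|_\infty$, and so $|J|\lesssim\|\xi\|_\infty$. The same duality argument, applied to $\int\bw\cdot\psi=\int b\,\xi\cdot\CL\psi$, gives
$$\|\pd_t\bw\|_6\lesssim\|\xi\|_{W^1_\infty}\|\nabla\bu\|_2+\|\pd_t\xi\|_\infty.$$
By the symmetry of $a$,
$$a(\bu,\bw)=\int b\bu\cdot\xi,\qquad-\int Q\,\dv\bw+\kappa\int bw_3=-a(\bU,\bw)=-\int b\,\bU\cdot\xi.$$
Finally, $\|\rho-b\|_1\le\|\rho^\gamma-Q\|_1\le\CR$, and
$$\|(\rho-b)\bu\|_1\lesssim\|\rho-b\|_1^{1/2}\|\rho\|_{3/2}^{1/2}\|\nabla\bu\|_2\lesssim\CR.$$
Inserting these relations and \eqref{inertia} into \eqref{test} proves (2).
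\end{proof}

\section{A proof of Theorem \ref{thm:2}}

We first consider a single solution. We apply Theorem \ref{thm:3} to $b(\cdot,t)$, which defines $h$, $\mu$ and $D$ as functions of time. By Theorem \ref{thm:evol}\,(2) and Theorem \ref{thm:3}\,(3),
\begin{multline}\label{law}
\Bigl|J'+\int j\cdot\xi\,dx'-c_*\int\mu^p\,\dv\xi\,dx'\Bigr|\lesssim\CR\|\xi\|_{W^1_\infty}+\CR^{1/2}\|\pd_t\xi\|_\infty\\
+\CR^{3/4}D^{1/8}\|\xi\|_\infty+(\CR^{1/2}+\CR^{1/4}D^{1/8})D^\vartheta\|\nabla\xi\|_\infty.
\end{multline}
We shall use the inequalities
\begin{equation}\label{expo}
\frac1{2p}>\frac18,\qquad\vartheta<\frac12,\qquad\vartheta+\frac1{p+1}>\frac58.
\end{equation}
For the last one, note that $\frac{\kappa+3}{4\kappa+4}+\frac\kappa{3\kappa+2}$ decreases in $\kappa$ and equals $\frac38+\frac3{11}$ at $\kappa=3$.

Fix an even function $\omega$ as in Theorem \ref{thm:3}, and put $w=\omega*m$. We apply Theorem \ref{thm:3}\,(2) to $\omega$ and to $\omega*\omega$. Since $\|\rho-b\|_1\le\min(M,\CR)$, we get, for every $\delta>0$,
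\begin{equation}\label{wmu}
\|w-\mu\|_{p+1}^{p+1}+\|\omega*w-\mu\|_{p+1}^{p+1}\le\delta D+C_\delta\CR.
\end{equation}

\begin{lem}\label{lem:H}
Let $T\ge1$, $\lambda=T^{-1/p}$, $\phi=(\lambda-\Delta)^{-1}w$ and $\CH=\frac12\int w\phi\,dx'$. Put $N=\min(1,D+\CR)$. Then there is a function $J$ with $|J|\lesssim N^{1/(2p)}$ such that, for every $\delta>0$,
\begin{equation}\label{Hid}
\Bigl|(\CH+J)'+c_*\int\mu^{p+1}dx'-c_*\lambda\int\mu^p\,(\omega*\phi)\,dx'\Bigr|\le\delta D+C_\delta\CR.
\end{equation}
Moreover, $\int_T^{2T}D\,dt\le C$. The constants do not depend on $T$.
\end{lem}

\begin{proof}
By \eqref{interp}, \eqref{wmu} and $\|m\|_1=M$, we have $D+\|w\|_{p+1}^{p+1}\lesssim N$. Let $\xi=\nabla\omega*\phi$. Then
$$\CH'=\int j\cdot\xi\,dx',\qquad\dv\xi=\lambda\,\omega*\phi-\omega*w.$$
The kernel of $\nabla(\lambda-\Delta)^{-1}$ is bounded by $C/|x'|$. Splitting it at the radius $N^{-1/(2p)}$, we find $\|\xi\|_\infty\lesssim N^{1/(2p)}$. The Calder\'on-Zygmund inequality gives
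$$\|\nabla\xi\|_\infty\lesssim\|\nabla^2\phi\|_{p+1}\lesssim N^{1/(p+1)}.$$
Since $\pd_t\xi=-\omega*\omega*\nabla(\lambda-\Delta)^{-1}\dv j$, the Fourier transform and \eqref{inertia} give $\|\pd_t\xi\|_\infty\lesssim\|j\|_1\lesssim\CR^{1/2}$.

By \eqref{expo} and $N\le1$, the right side of \eqref{law} is therefore at most
$$C(\CR+\CR^{3/4}N^{1/4}+\CR^{1/2}N^{1/2}+\CR^{1/4}N^{3/4})\le\delta D+C_\delta\CR.$$
By \eqref{wmu} and Young's inequality, a bound of the same form holds for $\int\mu^p|\omega*w-\mu|\,dx'$. This proves \eqref{Hid}.

For $1\le r<\infty$ we have $\|\phi\|_r\le C_r\lambda^{-1/r}$. Hence
$$\lambda\int\mu^p\,(\omega*\phi)\,dx'\lesssim(\lambda D)^{p/(p+1)}\le\delta D+\frac{C_\delta}T,\qquad\CH\lesssim(TN)^{1/(p+1)}.$$
Fix a small $\delta$, and put $Y=\CH+J+C_1+C_1\int_t^\infty\CR\,ds$ with a large constant $C_1$. Then
$$Y\ge0,\qquad Y'+c(D+\CR)\le\frac CT,\qquad Y^{p+1}\lesssim1+T(D+\CR).$$
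Thus $TY'\le C-cY^{p+1}$ on $(0,\infty)$. This implies $Y(T)\le C$, whatever the initial value of $Y$. Integrating $Y'+cD\le C/T$ over $(T,2T)$ gives the last assertion.
\end{proof}

By \eqref{interp}, $D\lesssim1$ and $\int\mu^pdx'\lesssim D^{1-1/p}$. Summing over dyadic intervals, we obtain, for all $T>0$,
\begin{equation}\label{apriori}
\int_0^TD\,dt\lesssim\log(2+T),\qquad\int_0^T\!\!\int\mu^p\,dx'dt\lesssim T^{1/p}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:2}]
The preceding estimates hold uniformly in $k$. We omit the index $k$ from $T$, $L$, $H$ and from the unscaled quantities. Under either alternative, Theorem \ref{thm:evol}\,(1) gives
\begin{equation}\label{small}
\int_{\tau T}^\infty\CR\,dt\to0\qquad\text{for every }\tau>0.
\end{equation}
Put $(\mu_k,w_k)(y',\tau)=L^2(\mu,w)(Ly',T\tau)$. Since $L^{2p}=T$, this scaling preserves the space-time $L_{p+1}$ norm.

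On every strip $\BR^2\times(\tau_1,\tau_2)$ with $0<\tau_1<\tau_2<\infty$, the sequence $\mu_k$ is bounded in $L_{p+1}$ by Lemma \ref{lem:H}. On the same strip, $w_k-\mu_k\to0$ in $L_{p+1}$ by \eqref{wmu} and \eqref{small}. After passing to a subsequence, we have on all such strips
$$\mu_k\rightharpoonup\bar m,\quad w_k\rightharpoonup\bar m\quad\text{in }L_{p+1},\qquad\mu_k^p\rightharpoonup\psi\quad\text{in }L_{(p+1)/p}.$$
By \eqref{apriori}, $\int_0^\tau\!\int\mu_k^p\lesssim\tau^{1/p}$, and the same bound holds for $\psi$.

\emph{Step 1: the limit equation.} Let $\varphi\in C_0^\infty(\BR^2)$ and $\tau>0$. We integrate \eqref{law} over $(0,\tau T)$ with $\xi=\nabla[\varphi(x'/L)]$. By H\"older's inequality, Theorem \ref{thm:evol}\,(1) and \eqref{apriori},
\begin{multline*}
\Bigl|\int(m_k(\tau)-m_k(0))\varphi\,dy'-c_*\int_0^\tau\!\!\int\mu_k^p\,\Delta\varphi\Bigr|\\
\le C_{\varphi,\tau}\bigl(L^{-1}T^{1/8}+L^{-2}T^{5/8-\vartheta}\bigr)\log(2+T).
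\end{multline*}
The right side tends to zero by \eqref{expo}. Thus, for every $\tau>0$, $m_k(\tau)$ converges vaguely to the measure
\begin{equation}\label{limit}
\nu+c_*\Delta\int_0^\tau\psi\,d\tau'.
\end{equation}
This measure has mass $M$, because $\psi$ is integrable on $\BR^2\times(0,\tau)$. Hence the convergence is narrow. The functions $w_k(\tau)$ have the same limit, so we may identify $\bar m(\tau)$ with \eqref{limit}. In particular, $\pd_\tau\bar m=c_*\Delta\psi$, and $\bar m$ has initial trace $\nu$.

\emph{Step 2: identification of $\psi$.} In the scaled variables, $\phi$ and $\omega*\phi$ become $\phi_k=(1-\Delta)^{-1}w_k$ and a mollification $\tilde\phi_k$ of it at scale $1/L$. The kernel of $(1-\Delta)^{-1}$ belongs to $L_r(\BR^2)$ for $1\le r<\infty$. By the narrow convergence, $\phi_k(\tau)$ and $\tilde\phi_k(\tau)$ therefore converge to $\bar\phi(\tau)=(1-\Delta)^{-1}\bar m(\tau)$ in each of these spaces, with bounds independent of $\tau$.

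Let $0\le\theta\in C_0^\infty(0,\infty)$. We multiply the expression in \eqref{Hid} by $\theta(t/T)$ and integrate in $t$. The term containing $J$ is $O(T^{-1/(2p)})$, since $\int N\,dt$ is bounded on the support of $\theta(t/T)$. We use \eqref{small}, let $k\to\infty$, and then let $\delta\to0$. The result is
\begin{equation}\label{minty}
\lim_{k\to\infty}c_*\iint\theta\,\mu_k^{p+1}=\frac12\iint\theta'\,\bar m\bar\phi+c_*\iint\theta\,\psi\bar\phi.
\end{equation}
On the other hand, $\bar m$ and $\psi$ lie in dual Lebesgue spaces. Mollifying the equation $\pd_\tau\bar m=c_*\Delta\psi$ in $y'$, we find
$$\frac d{d\tau}\,\frac12\int\bar m\bar\phi\,dy'=c_*\int\psi(\bar\phi-\bar m)\,dy'.$$
Thus the right side of \eqref{minty} equals $c_*\iint\theta\psi\bar m$. Consequently,
$$\iint\theta\,|\mu_k-\bar m|^{p+1}\le\iint\theta\,(\mu_k^p-\bar m^p)(\mu_k-\bar m)\to0.$$
Hence $\psi=\bar m^p$, and $\bar m$ solves \eqref{pme}. By \cite{DK93,DK84}, $\bar m=m_\nu$. This equality holds for every $\tau>0$, since both sides are vaguely continuous in $\tau$. The limit is unique, so the whole sequence converges.

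\emph{Step 3: the vertical structure.} Let $b_k$ be obtained from $b$ by the scaling which defines $\rho_k$. We have $L^2H=H^{1-\kappa}$ and $H^{2\kappa+1}L^2T=T^{1/2}$. By Theorem \ref{thm:3}\,(1) and Lemma \ref{lem:H},
$$\int_{\tau_1}^{\tau_2}\|b_k^\gamma-\varrho[\mu_k]^\gamma\|_2^2\,d\tau\lesssim T^{-1/2}\int_{\tau_1T}^{\tau_2T}(\CR+\CR^{1/2}D^{1/4})\,dt\le C_{\tau_1,\tau_2}T^{-1/4}.$$
Together with Step 2, this shows that $b_k\to\varrho[m_\nu]$ locally in measure on $\HS\times(\tau_1,\tau_2)$. Now $\rho_k\ge b_k$, and both $\rho_k$ and $\varrho[m_\nu]$ have mass $M$ at each time. Therefore, with integrals over $\HS\times(\tau_1,\tau_2)$,
$$\iint|\rho_k-\varrho[m_\nu]|=2\iint(\varrho[m_\nu]-\rho_k)_+\le2\iint(\varrho[m_\nu]-b_k)_+.$$
The last integral tends to zero by dominated convergence.
\end{proof}

\begin{proof}[\bf A proof of Theorem \ref{thm:1}]
We apply Theorem \ref{thm:2} to the given solution and to an arbitrary sequence $T_k\to\infty$. Since $m(\cdot,0)\in L_1(\BR^2)$, the functions $m_k(\cdot,0)$ converge narrowly to the Dirac mass $\nu=M\delta_0$. Hence $m_\nu=m_*$. Taking $\tau=1$ gives \eqref{main1}. Taking $(\tau_1,\tau_2)=(1,2)$ and using the scale invariance of $\varrho[m_*]$, we get
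$$\lim_{T\to\infty}\frac1T\int_T^{2T}\|\rho(\cdot,t)-\varrho[m_*(\cdot,t)]\|_1\,dt=0.$$
The integrand is at most $2M$, so summation over dyadic intervals gives \eqref{main2}.
\end{proof}

\end{document}
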